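# A short proof of the two-user caching tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian determined the optimal memory–rate tradeoff of coded caching with two users and any number of files. We prove the whole converse by a single entropy count, applied to the file and user for which the cache helps least. The proof works directly on an arbitrary code, with no symmetrization, induction or outside result. The same count, summed over the users, proves Tian's other theorem, on two files and $K$ users.

## 1. The theorems

A library consists of $N$ independent uniform $F$-bit files $W_1,\dots,W_N$. Entropy is measured in units of $F$ bits, so each file has entropy $1$.

An *$(M,R)$ code* for $K$ users consists of caches $Z_1,\dots,Z_K$ and a broadcast $X_d$ for each demand $d\in\{1,\dots,N\}^K$. These are arbitrary functions of the library such that, for all $k$ and $d$,

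$$H(Z_k)\le M,\qquad H(X_d)\le R,\qquad H(W_{d_k}\mid Z_k,X_d)=0 .$$

A pair $(M,R)$ of nonnegative numbers is *achievable* if it is a limit of pairs for which codes exist, with $F$ unrestricted. The codes we construct have fixed length, so constraining lengths instead of entropies gives the same results. Vanishing error probability is treated in Section 5.

The main theorem of Tian's paper is the following complete characterization.

**Theorem 1** ([2, Theorem 4.5]). *Let $K=2$. For $N\ge3$, the pair $(M,R)$ is achievable if and only if*

$$3M+NR\ge 2N,\qquad M+NR\ge N .$$

*For $N=2$, it is achievable if and only if*

$$2M+R\ge2,\qquad 2M+2R\ge3,\qquad M+2R\ge2 .$$

Tian's second theorem [2, Theorem 4.12] is the case $N=2$ of the next statement. The bound for general $N$ is due to Yu, Maddah-Ali and Avestimehr [4, Theorem 4 with $n=K-1$].

**Theorem 2.** *Let $N,K\ge2$ and $(N,K)\ne(2,2)$. Every achievable pair satisfies*

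$$K(K+1)M+K(K-1)NR\ \ge\ (K-1)(K+2)N .$$

*Consequently the Maddah-Ali–Niesen scheme, with memory sharing, is optimal for $M\ge N(K-2)/K$.*

## 2. Earlier proofs and what is new

Maddah-Ali and Niesen [1] found all the codes used below, the bound $M+NR\ge N$, and the solution for $N=K=2$. The difficult part of Theorem 1 is $3M+NR\ge2N$. As noted in [2], the bounds of Ghasemi and Ramamoorthy [3] give it when $3$ divides $N$. I know of three proofs for all $N\ge3$.

- **Tian [2]** first replaces the code by a symmetric one, using space sharing over all permutations of files and users. He then proves a family of $N-2$ entropy inequalities, combines them by induction, and evaluates the resulting sum of products.
- **Yu, Maddah-Ali and Avestimehr [4]** obtain it from a general converse (their Theorem 2 with $s=2$ and $\alpha=\ell=1$). Their method uses entropies averaged over relabellings of files and users.
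- **Cao, Zhang, Chen, Liu, Kang and Gündüz [5]** give the simplest earlier proof I know, and they allow unequal caches. They reduce to file-symmetric codes (their Lemma 1), prove two entropy inequalities for such codes (Lemmas 3 and 4), and combine these (Lemma 2). Like Tian, they quote the cut-set bound and the case $N=2$ from earlier work.

Tian proves his two-file theorem by symmetrization and a second, separate induction. Another proof for symmetric codes is in [6].

**What is new** here is the proof. The bounds themselves are known.

1. Symmetrization is removed from Theorem 1. We choose the largest of the numbers $H(W_n\mid Z_k)$ and bound the entropy of one explicit description of the library. No new code is built, and no entropies are averaged over permutations.
2. All five inequalities of Theorem 1 follow from this count and the elementary bounds on the chosen number. The coefficient $N-3$ in the count explains why $N=2$ is exceptional.
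3. The same count proves Theorem 2, so neither of Tian's inductions is needed.

Several ingredients are inherited. The demands $(1,2),\dots,(1,N)$ are Tian's. For symmetric codes, inequality (4) below follows from the first case of [2, Lemma 4.6] or from [5, Lemma 3], and (1) corresponds to [5, Lemma 4]. In Section 4, the use of a commonly requested file follows [2, 4], and the averaging over labels follows [4].

## 3. Proof of Theorem 1

### Converse

We begin with two observations valid for any number of users. First, a cache has entropy at most $M$, so

$$\sum_{n=1}^N H(W_n\mid Z_k)\ \ge\ H(W_1,\dots,W_N\mid Z_k)\ \ge\ N-M. \tag{1}$$

Second, if $d_k=n$, then user $k$ decodes $W_n$ from $X_d$, so

$$H(W_n\mid Z_k)+H(X_d\mid Z_k,W_n)=H(X_d,W_n\mid Z_k)=H(X_d\mid Z_k)\le R. \tag{2}$$

Now let $K=2$. Put $u=\max_{n,k}H(W_n\mid Z_k)$, and number the files and users so that $u=H(W_1\mid Z_1)$. By (1), (2) and $H(W_1)=1$,

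$$1-\frac MN\ \le\ u\ \le\ \min(1,R). \tag{3}$$

In particular, $M+NR\ge N$.

The list $Z_1,W_1,Z_2,X_{1,2},\dots,X_{1,N}$ determines the library, because user 2 decodes $W_n$ from $X_{1,n}$. Apply the chain rule in this order and drop some of the conditioning:

$$
\begin{aligned}
N&\le H(Z_1)+H(W_1\mid Z_1)+H(Z_2\mid W_1)+\sum_{n=2}^N H(X_{1,n}\mid Z_1,W_1)\\
&\le M+u+(M+u-1)+(N-1)(R-u).
\end{aligned}
$$

For the third term we used $H(Z_2\mid W_1)=H(Z_2)+H(W_1\mid Z_2)-1$ and the maximality of $u$. For the sum we used (2). Thus

$$\boxed{\,2M+(N-1)R\ \ge\ N+1+(N-3)\,u\,} \tag{4}$$

If $N\ge3$, insert $u\ge1-M/N$. This gives $3(N-1)M/N+(N-1)R\ge2(N-1)$, that is, $3M+NR\ge2N$.

If $N=2$, then (4) reads $2M+R+u\ge3$. Inserting $u\le1$ gives $2M+R\ge2$, and inserting $u\le R$ gives $2M+2R\ge3$.

These inequalities are preserved under limits, so the converse is proved.

### Achievability

We recall the codes of [1]. The achievable set is closed, and it is preserved by increasing $M$ or $R$. It is also convex, since different codes can be used on different parts of the files (memory sharing). It therefore suffices to achieve the vertices of the stated regions. These are

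$$(0,2),\qquad (N/2,\,1/2),\qquad (N,0),$$

together with $(1/2,1)$ when $N=2$.

For $(0,2)$, send both requested files. For $(N,0)$, cache the library.

For the other two points, split each file into halves $W_n^1,W_n^2$, and let the demand be $(i,j)$.

- **The point $(N/2,1/2)$.** User $k$ caches $W_n^k$ for every $n$. The server sends $W_j^1\oplus W_i^2$. Each user cancels the summand it holds and obtains its missing half.
- **The point $(1/2,1)$ for $N=2$.** User $k$ caches $W_1^k\oplus W_2^k$. The server sends $W_j^1$ and $W_i^2$. If $i=j$, this is the requested file. Otherwise user 1 obtains its missing half as $W_i^1=Z_1\oplus W_j^1$, and user 2 obtains its missing half as $W_j^2=Z_2\oplus W_i^2$. ∎

## 4. Proof of Theorem 2

Put $u_k=H(W_1\mid Z_k)$. Let $Y_k$ be the list of the $N-1$ broadcasts in which user $k$ requests one of the files $2,\dots,N$ and every other user requests file $1$.

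The list $Z_k,W_1,Y_1,\dots,Y_k$ determines the library, because user $k$ decodes $W_2,\dots,W_N$ from $Y_k$. In each of the $(k-1)(N-1)$ broadcasts in $Y_1,\dots,Y_{k-1}$, user $k$ requests file $1$. The chain rule and (2) therefore give

$$N\le M+u_k+(k-1)(N-1)(R-u_k)+H(Y_k\mid W_1,Y_1,\dots,Y_{k-1}).$$

Sum over $k$. The last terms add up to $H(Y_1,\dots,Y_K\mid W_1)$. This is at most $N-1$, because the broadcasts are functions of the library. Hence

$$\sum_{k=1}^K(N-M-u_k)\ \le\ (N-1)\Big[1+\sum_{k=1}^K(k-1)(R-u_k)\Big]. \tag{5}$$

Inequality (5) holds whichever file is called file $1$ and however the users are ordered. Average it over these choices. Each $u_k$ is then replaced by the mean $\bar u$ of the $NK$ numbers $H(W_n\mid Z_k)$:

$$K(N-M-\bar u)\ \le\ (N-1)\Big[1+\binom K2(R-\bar u)\Big]. \tag{6}$$

When all terms are moved to the left, the coefficient of $\bar u$ is

$$(N-1)\binom K2-K=\frac K2\big[(N-1)(K-1)-2\big].$$

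This is nonnegative because $(N,K)\ne(2,2)$. By (1), $\bar u\ge v$, where $v=1-M/N$. So (6) remains true with $v$ in place of $\bar u$. Since $N-M-v=(N-1)v$, dividing by $N-1$ gives

$$Kv\ \le\ 1+\binom K2(R-v).$$

Multiplying by $2N$ and substituting $Nv=N-M$ yields

$$K(K+1)M+K(K-1)NR\ \ge\ (K^2+K-2)N=(K-1)(K+2)N. \tag{7}$$

For the optimality claim, recall the scheme of [1]. Fix $t\in\{0,\dots,K\}$ and split each file into equal pieces $W_{n,T}$, indexed by the $t$-element sets $T$ of users. User $k$ caches the pieces with $k\in T$. For each set $S$ of $t+1$ users, the server sends

$$\bigoplus_{k\in S}W_{d_k,\,S\setminus\{k\}} .$$

Each user in $S$ holds every summand but its own, so every user recovers all of its missing pieces. The scheme achieves

$$(M,R)=\Big(\frac{Nt}{K},\ \frac{K-t}{t+1}\Big).$$

The points $t=K-2$ and $t=K-1$ give equality in (7). The points $t=K-1$ and $t=K$ give equality in $M+NR\ge N$, which holds for every $K$ by (1) and (2). Memory sharing between consecutive points is therefore optimal for $N(K-2)/K\le M\le N$. For $M\ge N$ the rate is zero. ∎

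## 5. Remarks

**Vanishing error.** Suppose that, for each demand, user $k$ produces an estimate $\widehat W_k$ that is wrong with probability at most $\varepsilon$. Append to $X_d$ the $K$ error patterns $W_{d_k}\oplus\widehat W_k$. Each is nonzero with probability at most $\varepsilon$, so each has entropy at most $\varepsilon+1/F$ in our units. The result is an $(M,\,R+K\varepsilon+K/F)$ code in the sense of Section 1. Both theorems therefore hold when one only requires $\varepsilon\to0$ as $F\to\infty$.

**Unequal caches.** Suppose the two caches have sizes $M_1$ and $M_2$. The proof of (4) is unchanged, with $M_1+M_2$ in place of $2M$, and (1) gives $u\ge1-M_j/N$ for both $j$. For $N\ge3$ and $\{i,j\}=\{1,2\}$, we obtain

$$NM_i+(2N-3)M_j+N(N-1)R\ \ge\ 2N(N-1),\qquad M_j+NR\ge N .$$

This is the full converse of [5, Theorem 1], so the shorter argument also covers their unequal-cache result.
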